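\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\vspace{3mm}\noindent{\bf #1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz harmonic capacity and the outer boundary]{Lipschitz harmonic capacity, the outer boundary, and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $n\geq2$, there is a compact set $E\subset\R^n$ whose Lipschitz harmonic capacity is strictly larger than that of its outer boundary. In the plane, the union of two overlapping discs of equal radii is such a set. This settles in the negative the problem left open by the erratum to a paper of Mas, Melnikov and Tolsa. We also prove that the two capacities coincide for all convex bodies.
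\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that Lipschitz harmonic capacity, unlike analytic capacity and Newtonian capacity, may increase when the holes of a compact set are filled in. This happens in every dimension, even for real analytic hypersurfaces, but it never happens for convex hypersurfaces.

We begin with the definitions. For a compact set $E\subset\R^n$, $n\geq2$, let $\cA(E)$ be the class of the $1$-Lipschitz functions $u:\R^n\to\R$ which are harmonic in $\R^n\setminus E$ and satisfy $\nabla u(x)\to0$ as $x\to\infty$. The flux of $u\in\cA(E)$ is
\begin{equation}\label{flux}
\Fl(u)=\langle\Delta u,1\rangle=-\int\nabla u\cdot\nabla\chi\,dx,
\end{equation}
where $\chi\in C_c^\infty(\R^n)$ is any function equal to $1$ near $E$. The Lipschitz harmonic capacity of $E$ is
$$\kappa(E)=\sup\{\Fl(u):u\in\cA(E)\}.$$
The outer boundary $\partial_oE$ is the boundary of the unbounded component of $\R^n\setminus E$. Clearly $\kappa(\partial_oE)\leq\kappa(E)$, and the problem is whether one always has
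\begin{equation}\label{identity}
\kappa(E)=\kappa(\partial_oE).
\end{equation}
Our main result says that the answer is no.

\begin{theorem}\label{teo1}
For every $n\geq2$ there is a compact set $E\subset\R^n$ such that
$$\kappa(\partial_oE)<\kappa(E).$$
One can take for $E$ the closure of a star-shaped domain with real analytic boundary.
\end{theorem}

The capacity $\kappa$ comes from the work of Paramonov \cite{Pa} on harmonic approximation in the $C^1$ norm, and its geometric properties were studied by Mattila and Paramonov \cite{MP}. It vanishes precisely on the removable sets for Lipschitz harmonic functions, and it is the usual substitute for the analytic capacity $\gamma$ in higher dimensions. Its semiadditivity was proved by Tolsa \cite{To} in the plane and by Volberg \cite{Vo} in general. For later developments, see the survey \cite{To2}.

The equality $\gamma(E)=\gamma(\partial_oE)$ is trivial, since a bounded analytic function can be redefined to be zero in the holes. For $\kappa$, the function must be continuous across $\partial_oE$ and harmonic in the holes, and harmonic extension does not preserve Lipschitz bounds. In the plane, the two sides of \eqref{identity} are at least comparable, because $\kappa$ is comparable to $\gamma$ by \cite{To}. The identity \eqref{identity} itself, for all compact sets in $\R^n$, was one of the main claims of Mas, Melnikov and Tolsa in \cite{MMT}. Afterwards they found an error in their arguments which they were unable to repair \cite{MMT2}. To the best of our knowledge, the identity has remained undecided since then, also for $n=2$.

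The obstacle to a counterexample is that it is not enough to find one extremal function for $E$ with a bad harmonic extension: all the functions in $\cA(\partial_oE)$ must be ruled out, and exact values of $\kappa$ are rarely available. We compute neither side of \eqref{identity}. Instead, we improve an extremal function for $\partial_oE$. Being harmonic in the hole, this function satisfies the Lipschitz condition on a chord of length $\ell$ with a margin of order $\ell^3$. This is also the order of the difference between the lengths of an arc and its chord. So the margin allows us to mix in a small multiple of a function which has larger flux but whose gradient is controlled only outside $E$.

Before smoothing, our examples are unions of two convex bodies. The next result shows that one convex body does not suffice.

\begin{theorem}\label{teo2}
Let $E\subset\R^n$, $n\geq2$, be a compact convex set with non-empty interior. Then $\kappa(E)=\kappa(\partial E)$.
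\end{theorem}

Here we identify an extremal function as the solution of an exterior problem with the boundary condition $|\nabla u|=1$. Problems of this kind originate in geophysics, in the work of Backus \cite{Ba}. We use the continuity method and the estimates of Lieberman and Trudinger \cite{LT}. The proof of Theorem \ref{teo1} is independent of this and needs only classical tools.

Our arguments do not determine the infimum of the ratio $\kappa(\partial_oE)/\kappa(E)$.

\section{The main lemma}

\subsection{Statement of the Main Lemma}

We identify $\R^2$ with $\C$.

\begin{lemma}[Main Lemma]\label{main}
Let $0<a<1$ and
\begin{equation}\label{discs}
E=\{z\in\C:|z-a|\leq1\}\cup\{z\in\C:|z+a|\leq1\}.
\end{equation}
Then $\kappa(\partial E)<\kappa(E)$.
\end{lemma}

We postpone the proof to Section \ref{secmain} and first derive Theorem \ref{teo1}.

Below, $c$ and $C$ denote positive constants whose values may vary from line to line. We write $\EE_n$ for the usual fundamental solution of the Laplacian, with the sign chosen so that $\Delta\EE_n=\delta_0$. Thus $\nabla\EE_n(x)=x/(\omega_n|x|^n)$, where $\omega_n$ is the area of the unit sphere in $\R^n$.

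We will use a standard compactness property. Let $F_j$ be compact sets contained in $\varepsilon_j$-neighborhoods of a compact set $F$, with $\varepsilon_j\to0$, and let $u_j\in\cA(F_j)$, $u_j(0)=0$. A subsequence of $u_j$ converges locally uniformly to a $1$-Lipschitz function $u$ which is harmonic off $F$. The gradients $\nabla u_j$ tend to zero at infinity uniformly in $j$, by the maximum principle if $n\geq3$ and by the Schwarz lemma if $n=2$. Hence $u\in\cA(F)$, and $\Fl(u_j)\to\Fl(u)$ along the subsequence, by \eqref{flux}. It follows that the supremum defining $\kappa$ is attained, and that
\begin{equation}\label{usc}
\limsup_{j\to\infty}\kappa(F_j)\leq\kappa(F).
\end{equation}

\subsection{Proof of Theorem \ref{teo1} using the Main Lemma \ref{main}}

We pass to higher dimensions by taking products with cubes. Product sets were already used in this context in \cite{MP}. Since we cannot afford to lose any constant factor, we let the cubes become large.

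\begin{propo}\label{product}
Let $E\subset\R^2$ be compact, with $E=-E$. Let $n=2+m$, $m\geq1$, and set $Q_L=[-L,L]^m$ and $E_L=E\times Q_L\subset\R^n$. Then
\begin{equation}\label{limits}
\liminf_{L\to\infty}\frac{\kappa(E_L)}{(2L)^m}\geq\kappa(E),
\qquad
\limsup_{L\to\infty}\frac{\kappa(\partial E_L)}{(2L)^m}\leq\kappa(\partial E),
\end{equation}
where the capacities on the right hand sides are taken in $\R^2$.
\end{propo}

\begin{proof}
We denote the points of $\R^2\times\R^m$ by $(z,y)$, and we fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $E$. All implicit constants are independent of $L\geq2$.

\step{The lower bound for $\kappa(E_L)$.}
Take $u\in\cA(E)$ with $\Fl(u)=\kappa(E)$. The function $h=\Delta((1-\chi)u)$ belongs to $C_c^\infty(\R^2)$, and Liouville's theorem gives
\begin{equation}\label{split}
\nabla u=\nabla(\chi u)+\nabla\EE_2*h.
\end{equation}
Let $\varphi\in C_c^\infty((-1,1)^m)$, $0\leq\varphi\leq1$, and $\varphi_L(y)=\varphi(y/L)$. Regarding $\chi,u,h$ as functions of $z$, we define on $\R^n$
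$$V=\chi u\,\varphi_L+\EE_n*\bigl(h\,\varphi_L-\chi u\,\Delta_y\varphi_L\bigr).$$
Then $\Delta V=(\Delta u)\otimes\varphi_L$. So $V$ is harmonic off $E_L$, its gradient vanishes at infinity, and its flux equals $\kappa(E)\,L^m\int\varphi$.

To estimate $\nabla V$, notice that for $\zeta\in\R^2\setminus\{0\}$ and $0\leq s<1$,
\begin{equation}\label{kernel}
\begin{split}
\int_{\R^m}|y|^s\,|\nabla\EE_n(\zeta,y)|\,dy&=C_s\,|\zeta|^{s-1},\\
\int_{\R^m}\nabla\EE_n(\zeta,y)\,dy&=(\nabla\EE_2(\zeta),0).
\end{split}
\end{equation}
The first formula follows by scaling. In the second one, the left hand side is a multiple of $(\zeta/|\zeta|^2,0)$ by symmetry and scaling, and the multiple is determined by the fact that $\nabla\EE_n$ has flux $1$ through the cylinder $|\zeta|=1$.

Since $|\varphi_L(y-y')-\varphi_L(y)|\leq C(|y'|/L)^{1/2}$, from \eqref{kernel} with $s=1/2$ we get
\begin{multline*}
\bigl|\nabla\EE_n*(h\varphi_L)(z,y)-\varphi_L(y)\,(\nabla\EE_2*h(z),0)\bigr|\\
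\leq\frac C{L^{1/2}}\int_{\R^2}\frac{|h(z-\zeta)|}{|\zeta|^{1/2}}\,d\zeta\leq\frac C{L^{1/2}}.
\end{multline*}
From \eqref{kernel} with $s=0$ we get $|\nabla\EE_n*(\chi u\,\Delta_y\varphi_L)|\leq CL^{-2}$. Also, $|\chi u\,\nabla_y\varphi_L|\leq CL^{-1}$. Together with \eqref{split}, these estimates show that
$$\nabla V(z,y)=\varphi_L(y)\,(\nabla u(z),0)+O(L^{-1/2})\quad\mbox{a.e., uniformly in $\R^n$.}$$
Therefore $V/(1+CL^{-1/2})\in\cA(E_L)$. Letting $L\to\infty$ and then $\int\varphi\to2^m$, we obtain the first inequality in \eqref{limits}.

\step{The upper bound for $\kappa(\partial E_L)$.}
Take $V_L\in\cA(\partial E_L)$ with flux $\kappa(\partial E_L)$. After averaging $V_L(z,y)$ with $V_L(-z,y)$, we may assume that $V_L$ is even in $z$. The functions
$$u_L(z)=\frac1{(2L)^m}\int_{Q_L}\bigl(V_L(z,y)-V_L(0,y)\bigr)\,dy$$
are even and $1$-Lipschitz, and they vanish at the origin. Choose a sequence $L\to\infty$ which realizes the upper limit in \eqref{limits} and along which $u_L$ converges locally uniformly to some function $u$. The gradients then converge weakly $*$ in $L^\infty$.

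Let $\psi\in C_c^\infty(\R^2)$. Let $\eta_L$ be a smooth function of $y$ which equals $1$ on $Q_{L-1}$, is supported in $Q_{L+1}$, and satisfies $|\eta_L|+|\nabla\eta_L|\leq C$. As $Q_{L+1}\setminus Q_{L-1}$ has measure $O(L^{m-1})$, we have
\begin{equation}\label{average}
\frac1{(2L)^m}\int_{\R^n}\nabla V_L\cdot\nabla(\psi\,\eta_L)=\int_{\R^2}\nabla u_L\cdot\nabla\psi+O(L^{-1}).
\end{equation}
If $\psi$ is supported off $\partial E$ and $\eta_L$ is supported in the interior of $Q_L$, then the left hand side vanishes. Hence $u$ is harmonic off $\partial E$. The bounded holomorphic function $\partial u/\partial z$ has a limit at infinity, and this limit is zero because $u$ is even. Thus $u\in\cA(\partial E)$.

Finally we apply \eqref{average} with $\psi=\chi$ and with $\eta_L$ equal to $1$ near $Q_L$. By \eqref{flux},
$$(2L)^{-m}\kappa(\partial E_L)\to\Fl(u)\leq\kappa(\partial E).\qedhere$$
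\end{proof}

Now let $E$ be the set \eqref{discs}, with $a=1/2$, say. Put $G=E$ if $n=2$, and $G=E_L$ with $L$ large if $n\geq3$. By the Main Lemma and Proposition \ref{product},
$$\kappa(\partial G)<\kappa(G).$$
The set $G$ is the union of two convex bodies containing the origin in their interiors. So it has the form $\{r\xi:|\xi|=1,\ 0\leq r\leq R(\xi)\}$, where $R$ is positive and continuous on the unit sphere. Take polynomials $R_j$ such that $R_j\geq R$ and $R_j\to R$ uniformly on the sphere, and let $G_j\supset G$ be the corresponding star-shaped sets. Their boundaries are real analytic, and $\partial_oG_j=\partial G_j$. By \eqref{usc},
$$\limsup_{j\to\infty}\kappa(\partial_oG_j)\leq\kappa(\partial G)<\kappa(G)\leq\inf_j\kappa(G_j).$$
So $G_j$ has the properties stated in Theorem \ref{teo1} for all large $j$.\qed

\section{Proof of the Main Lemma \ref{main}}\label{secmain}

In this section $E$ is the set \eqref{discs}, $\Omega=\C\setminus E$, and constants may depend on $a$. The boundary $\partial E$ consists of two closed circular arcs which meet at the corners $\pm ib$, where $b=\sqrt{1-a^2}$. The right arc is
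$$\{a+e^{i\theta}:|\theta|\leq\theta_0\},\qquad\theta_0=\arccos(-a)\in(\pi/2,\pi).$$

Let $\Phi$ be the conformal map of $\Omega$ onto $\{|\zeta|>1\}$ such that $\Phi(z)=z/\rho+O(1)$ at infinity, with $\rho>0$. It extends to a homeomorphism of the closures, and it is analytic across $\partial E\setminus\{\pm ib\}$. The function $1/\Phi$ is the Ahlfors function of $E$, and $\rho=\gamma(E)$. Since $\rho$ is real,
$$U(z)=\re\int^z\frac{d\zeta}{\Phi(\zeta)}$$
is a single-valued harmonic function in $\Omega$. It satisfies $U_x-iU_y=1/\Phi$, so $|\nabla U|<1$ in $\Omega$, $\nabla U(\infty)=0$, and the flux of $U$ through large circles is $2\pi\rho$. Moreover, $U$ extends continuously to $\overline\Omega$, and it is $1$-Lipschitz on $\partial E$ with respect to arc length. From $\Phi(\bar z)=\overline{\Phi(z)}$ and $\Phi(-z)=-\Phi(z)$ it follows that $U$ is symmetric with respect to both coordinate axes.

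We need two facts about $U$. The first one is that its flux cannot be attained in $\cA(\partial E)$.

\begin{propo}\label{strict}
We have $\kappa(\partial E)<2\pi\rho$.
\end{propo}

\begin{proof}
We claim that $U|_{\partial E}$ is non-constant and attains its minimum at $ib$. For $0\leq\theta\leq\theta_0$, write $\Phi(a+e^{i\theta})=e^{i\tau(\theta)}$. By symmetry, $\tau$ increases from $\tau(0)=0$ to $\tau(\theta_0)=\pi/2$. The function
$$\log|z-a|-\log|\Phi(z)|$$
is bounded and harmonic in $\Omega$ and non-negative on $\partial E$. So it is non-negative in $\Omega$. It vanishes on the right arc, where its derivative in the direction of $e^{i\theta}$ equals $1-\tau'(\theta)$, by the Cauchy--Riemann equations. Therefore $\tau'\leq1$. That is, $\theta-\tau(\theta)$ is non-decreasing, and it goes from $0$ to $\theta_0-\pi/2\in(0,\pi/2)$. Consequently,
$$\frac d{d\theta}\,U(a+e^{i\theta})=\re\bigl(ie^{i\theta}e^{-i\tau(\theta)}\bigr)=-\sin(\theta-\tau(\theta))\leq0,$$
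with strict inequality near $\theta_0$. The claim follows from the symmetries of $U$.

Now let $w\in\cA(\partial E)$ have flux $\kappa(\partial E)$. In $\Omega$, the function $g=w_x-iw_y$ is holomorphic, $|g|\leq1$, and $g(z)=\Fl(w)/(2\pi z)+O(|z|^{-2})$. The maximum principle applied to $g\Phi$ gives $\Fl(w)\leq2\pi\rho$, with equality only if $g=1/\Phi$.

Suppose that equality holds. Then $w-U$ is constant on $\overline\Omega$. By the claim, $w-w(ib)$ is non-negative and not identically zero on $\partial E$. Since it is harmonic in the connected open set $E^\circ$, it is positive there. The interior angle of $E$ at $ib$ is $\pi+2\arcsin a$. So there are $\omega\in(\pi,2\pi)$ and $r_0>0$ such that the sector
$$\{ib-ire^{i\phi}:0<r\leq r_0,\ |\phi|\leq\omega/2\}$$
is contained in $E^\circ$. Comparing $w-w(ib)$ in this sector with a small multiple of the harmonic function $r^{\pi/\omega}\cos(\pi\phi/\omega)$, we find that
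$$w(ib-ir)-w(ib)\geq c\,r^{\pi/\omega}\qquad\mbox{for $0<r\leq r_0$.}$$
As $\pi/\omega<1$, this is impossible for a Lipschitz function.
\end{proof}

By a chord we mean a segment $[p,q]$ with distinct endpoints $p,q\in\partial E$ and with all its other points in $E^\circ$. The second fact is that $U$ satisfies the Lipschitz condition on chords up to a cubic error.

\begin{propo}\label{chord}
There is a constant $C_1$ such that, for every chord $[p,q]$ of length $\ell$,
$$|U(p)-U(q)|\leq\ell+C_1\ell^3.$$
\end{propo}

\begin{proof}
Since $U$ is bounded on $\partial E$, we may assume that $\ell<2\min(a,b)$. Then $p$ and $q$ belong to the same closed arc. Otherwise they would lie on opposite sides of the imaginary axis, at distance less than $2a$ from it. All the points of $\partial E$ with $|\re z|\leq2a$ satisfy $|\im z|\geq b$. Since $\ell<2b$, the segment $[p,q]$ would be contained in one of the half-planes $\pm\im z\geq b$, and so it would cross the imaginary axis outside $E^\circ$.

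Thus $p$ and $q$ lie on one of the two unit circles. The part of this circle which is not in $\partial E$ is the shorter arc between $ib$ and $-ib$. As $\ell<2b$, the shorter arc between $p$ and $q$ cannot contain that part, so it is contained in $\partial E$. Hence
$$|U(p)-U(q)|\leq2\arcsin(\ell/2)\leq\ell+\ell^3.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of the Main Lemma \ref{main}]
Take $w\in\cA(\partial E)$ with $\Fl(w)=\kappa(\partial E)$. Replacing $w(z)$ by $(w(z)+w(-z))/2$, we may assume that $w$ is even.

\step{The margin of $w$ on chords.}
The function $g=w_x-iw_y$ is holomorphic in $E^\circ$, with $|g|\leq1$ and $g(0)=0$. Therefore $|g(a)|=|g(-a)|<1$. We apply Harnack's inequality to the positive harmonic functions $1-\re(\lambda g)$, $|\lambda|=1$, in each of the two discs. This gives
\begin{equation}\label{harnack}
|\nabla w(z)|\leq1-c_1\bigl(1-|z\mp a|^2\bigr)\qquad\mbox{for $|z\mp a|<1$,}
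\end{equation}
where $c_1=(1-|g(a)|)/4>0$.

A chord $[p,q]$ of length $\ell$ contains a segment of length $\ell/2$ which lies in one of the two closed discs. Parametrize this segment by arc length $s\in[0,\ell/2]$. On it, the corresponding function $1-|z\mp a|^2$ is a quadratic polynomial in $s$ with leading coefficient $-1$, and it is non-negative at the endpoints. So it is at least $s(\ell/2-s)$. Using \eqref{harnack} on this segment and $|\nabla w|\leq1$ on the rest of the chord, we obtain
\begin{equation}\label{margin}
|w(p)-w(q)|\leq\ell-\frac{c_1}{48}\,\ell^3.
\end{equation}

\step{Construction of a better competitor.}
Fix $t\in(0,1)$ so small that $tC_1\leq(1-t)c_1/48$, and set
$$v=(1-t)\,w+t\,U\qquad\mbox{on $\overline\Omega$.}$$
By \eqref{margin} and Proposition \ref{chord}, we have $|v(p)-v(q)|\leq|p-q|$ for every chord $[p,q]$. The same inequality holds when the open segment $(p,q)$ is contained in $\Omega$, because $|\nabla v|\leq1$ there. Any segment with endpoints in $\overline\Omega$ meets $\partial E$ in at most four points, and so it splits into finitely many segments of these two types. We conclude that $v$ is $1$-Lipschitz on $\overline\Omega$ with respect to the Euclidean distance.

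McShane's formula $z\mapsto\inf_{p\in\overline\Omega}(v(p)+|z-p|)$ extends $v$ to a $1$-Lipschitz function on $\C$. The extension belongs to $\cA(E)$, since no harmonicity is required in $E$. Hence, by Proposition \ref{strict},
$$\kappa(E)\geq\Fl(v)=(1-t)\,\kappa(\partial E)+2\pi\rho\,t>\kappa(\partial E).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{teo2}}

Call a convex body regular if its boundary is $C^\infty$ and has positive principal curvatures. Any convex body $E$ is the Hausdorff limit of regular bodies $E_j\supset E$ (see \cite[Section 3.4]{Sch}). If the theorem holds for these, then by \eqref{usc},
$$\kappa(E)\leq\limsup_{j\to\infty}\kappa(E_j)=\limsup_{j\to\infty}\kappa(\partial E_j)\leq\kappa(\partial E).$$
So we assume that $E$ is regular. We write $\Gamma=\partial E$ and $\Omega=\R^n\setminus E$. We let $\sigma$ be the surface measure on $\Gamma$ and $\nu$ the unit normal pointing into $\Omega$.

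Fix $\alpha\in(0,1)$. For $f\in C^{1,\alpha}(\Gamma)$, the single layer potential $u=Sf=\EE_n*(f\sigma)$ is continuous in $\R^n$ and of class $C^{2,\alpha}$ up to $\Gamma$ from both sides. We denote its restrictions to $\overline\Omega$ and to $E$ by $u^+$ and $u^-$. Their tangential derivatives agree on $\Gamma$, and the classical jump relations read
\begin{equation}\label{jump}
\partial_\nu u^\pm=\pm\frac f2+Kf,\qquad Kf(x)=\int_\Gamma\frac{\nu(x)\cdot(x-y)}{\omega_n|x-y|^n}\,f(y)\,d\sigma(y).
\end{equation}
Since $E$ is regular, $\nu(x)\cdot(x-y)\geq c|x-y|^2$ for $x,y\in\Gamma$. Thus
\begin{equation}\label{positive}
Kf\geq c\int f\,d\sigma\qquad\mbox{whenever $f\geq0$.}
\end{equation}

We are going to find $f\geq0$ such that
\begin{equation}\label{backus}
|\nabla(Sf)^+|^2=1\qquad\mbox{on $\Gamma$.}
\end{equation}
The following proposition shows that this suffices.

\begin{propo}\label{extremal}
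Let $E$ be regular, and let $f\in C^{1,\alpha}(\Gamma)$ be a non-negative solution of \eqref{backus}. Then
\begin{itemize}
\item[(a)] $\kappa(E)=\kappa(\Gamma)=\int f\,d\sigma$, and
\item[(b)] $f>0$ everywhere on $\Gamma$.
\end{itemize}
\end{propo}

\begin{proof}
Let $u=Sf$. Since $f\not\equiv0$, \eqref{jump} and \eqref{positive} give $\partial_\nu u^+>0$ and $|\partial_\nu u^-|\leq\partial_\nu u^+$. So $|\nabla u^-|\leq|\nabla u^+|=1$ on $\Gamma$. By the maximum principle, $u\in\cA(\Gamma)$, and thus $\kappa(\Gamma)\geq\Fl(u)=\int f\,d\sigma$.

Suppose that some $v\in\cA(E)$ has $\Fl(v)>\Fl(u)$. By Liouville's theorem, after adding a constant we may assume that $v=\EE_n*\Delta v$. Choose $\lambda\in(0,1)$ such that $\delta=\lambda\Fl(v)-\Fl(u)>0$. At infinity,
$$\lambda v-u=\delta\,\EE_n+O(|x|^{1-n}).$$
This function tends to $+\infty$ if $n=2$, and it tends to zero through negative values if $n\geq3$. In both cases it attains its minimum over $\overline\Omega$, necessarily at some $x_0\in\Gamma$. The unit vector $e=\nabla u^+(x_0)$ points into $\Omega$, and as $s\to0^+$,
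$$(\lambda v-u)(x_0+se)-(\lambda v-u)(x_0)\leq(\lambda-1)s+o(s)<0.$$
This contradiction proves (a).

To prove (b), suppose that $f(x_0)=0$ for some $x_0\in\Gamma$. Then the tangential gradient of $f$ also vanishes at $x_0$. Differentiating the relation $\nabla u^+-\nabla u^-=f\nu$ along $\Gamma$, we see that the matrix $D^2u^+(x_0)-D^2u^-(x_0)$ annihilates the tangent hyperplane. Being symmetric and of trace zero, this matrix vanishes.

Now put $e=\nabla u^+(x_0)=\nabla u^-(x_0)$. The harmonic functions $\partial_eu^\pm$ are at most $1$, and they equal $1$ at $x_0$. Hence $\partial_\nu\partial_eu^-(x_0)\geq0$. On the other hand, $\partial_eu^+$ is non-constant, because it vanishes at infinity. So Hopf's lemma gives $\partial_\nu\partial_eu^+(x_0)<0$. This contradicts the equality of the two Hessians.
\end{proof}

It remains to solve \eqref{backus}. We may assume that $0\in E^\circ$. Let $B$ be the closed unit ball, and set
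$$E_t=(1-t)B+tE,\qquad\Gamma_t=\partial E_t,\qquad0\leq t\leq1.$$
The support function of $E_t$ is an affine function of $t$. Hence the bodies $E_t$ are regular with uniform bounds, they contain a fixed ball, and the inverse Gauss maps $\partial B\to\Gamma_t$ depend smoothly on $t$. Let $T$ be the set of those $t\in[0,1]$ for which \eqref{backus} has a non-negative solution in $C^{1,\alpha}(\Gamma_t)$. Then $0\in T$, with $f\equiv1$. We will check that $T$ is both open and closed.

\step{Openness of $T$.}
We transfer functions on $\Gamma_t$ to the unit sphere by the Gauss map. Then the operators $f\mapsto\nabla(Sf)^+|_{\Gamma_t}$ on $C^{1,\alpha}$ depend continuously on $t$ in the operator norm. In fact, they depend analytically on the parametrization of the surface \cite{LR}.

Let $t\in T$, let $f$ be a corresponding solution, and put $\beta=\nabla(Sf)^+|_{\Gamma_t}$. Since $\beta\cdot\nu>0$, the boundary condition \eqref{backus} is oblique, and Schauder theory shows that $(Sf)^+$ is $C^\infty$ up to $\Gamma_t$. By Proposition \ref{extremal}(b), all densities close to $f$ are positive. So, by the implicit function theorem, it is enough to show that the linearization
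$$P\eta=2\,\beta\cdot\nabla(S\eta)^+$$
is invertible on $C^{1,\alpha}(\Gamma_t)$.

The operator $P$ is a classical pseudodifferential operator of order zero with principal symbol $\beta\cdot\nu-i\beta\cdot\xi/|\xi|$. This symbol has positive real part, so it can be deformed to $1$ through elliptic symbols. Therefore $P$ is Fredholm of index zero.

Suppose that $P\eta=0$. At infinity, $S\eta$ tends to $0$, $+\infty$ or $-\infty$. So, if $(S\eta)^+$ were non-constant, it would attain a global maximum or minimum, necessarily on $\Gamma_t$. By Hopf's lemma, its gradient at that point would be a non-zero multiple of $\nu$, contrary to $P\eta=0$. Thus $S\eta$ is constant outside $E_t$, and then also in $E_t$. By \eqref{jump}, $\eta=0$. Hence $P$ is invertible.

\step{Closedness of $T$.}
We use the following special case of the estimates of Lieberman and Trudinger \cite{LT}. Let $D$ be a bounded smooth domain, and let $u\in C^\infty(\overline D)$ be harmonic, with $|u|+|\nabla u|\leq M$. Suppose that
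$$\partial_\nu u=g(x,\nabla_{\rm tan}u)\qquad\mbox{on $\partial D$,}$$
where $g$ is smooth and bounded together with its derivatives. Then $\|u\|_{C^{2,\alpha'}(\overline D)}\leq C$, where $\alpha'>0$ and $C$ depend only on $M$ and on the bounds for $g$ and $D$. Schauder estimates then bound all the higher derivatives as well.

Let $t\in T$, let $f$ be a corresponding solution, and put $u=Sf$. By \eqref{jump}, \eqref{positive} and Proposition \ref{extremal}(a),
$$\partial_\nu u^+\geq c\int f\,d\sigma=c\,\kappa(E_t)\geq c_2,$$
where $c_2\in(0,1)$ does not depend on $t$. Choose $g_0\in C_c^\infty(\R)$ with $g_0(s)=\sqrt{1-s}$ for $0\leq s\leq1-c_2^2$. Then \eqref{backus} can be written as
$$\partial_\nu u^+=g_0\bigl(|\nabla_{\rm tan}u^+|^2\bigr)\qquad\mbox{on $\Gamma_t$.}$$
We apply the estimate above to $u^+-u(0)$ in $D=B(0,R)\setminus E_t$, for a large fixed $R$. On the outer sphere we regard the normal derivative of $u$ as a given function of $x$. All its derivatives are uniformly bounded, because $u$ is $1$-Lipschitz and harmonic off $E_t$.

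It follows that $u^+-u(0)$ is bounded in $C^k(\overline D)$ for every $k$, uniformly in $t\in T$. By the Schauder estimates for the Dirichlet problem, the same is true of $u^--u(0)$ in $E_t$, and hence of $f=\partial_\nu u^+-\partial_\nu u^-$ on $\Gamma_t$. So, if $t_j\in T$ and $t_j\to t$, a subsequence of the corresponding densities converges in $C^{1,\alpha}$ to a non-negative solution of \eqref{backus} on $\Gamma_t$. That is, $t\in T$.

We conclude that $1\in T$, and Proposition \ref{extremal}(a) gives $\kappa(E)=\kappa(\partial E)$.\qed

\begin{thebibliography}{MMT2}

\bibitem[Ba]{Ba} G. E. Backus, {\em Application of a non-linear boundary-value problem for Laplace's equation to gravity and geomagnetic intensity surveys}, Quart. J. Mech. Appl. Math. 21 (1968), 195--221.

\bibitem[LR]{LR} M. Lanza de Cristoforis and L. Rossi, {\em Real analytic dependence of simple and double layer potentials upon perturbation of the support and of the density}, J. Integral Equations Appl. 16 (2004), 137--174.

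\bibitem[LT]{LT} G. M. Lieberman and N. S. Trudinger, {\em Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986), 509--546.

\bibitem[MMT1]{MMT} A. Mas, M. Melnikov and X. Tolsa, {\em A dual characterization of the $C^1$ harmonic capacity and applications}, Duke Math. J. 153 (2010), 1--22.

\bibitem[MMT2]{MMT2} A. Mas, M. Melnikov and X. Tolsa, {\em Erratum to ``A dual characterization of the $C^1$ harmonic capacity and applications''}, Duke Math. J. 157 (2011), 421--423.

\bibitem[MP]{MP} P. Mattila and P. V. Paramonov, {\em On geometric properties of harmonic ${\rm Lip}_1$-capacity}, Pacific J. Math. 171 (1995), 469--491.

\bibitem[Pa]{Pa} P. V. Paramonov, {\em On harmonic approximation in the $C^1$-norm}, Math. USSR-Sb. 71 (1992), 183--207.

\bibitem[Sch]{Sch} R. Schneider, {\em Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

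\bibitem[To1]{To} X. Tolsa, {\em Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. 190 (2003), 105--149.

\bibitem[To2]{To2} X. Tolsa, {\em Interactions between quantitative rectifiability, singular integrals, and boundary value problems for harmonic functions}, arXiv:2607.16457 (2026).

\bibitem[Vo]{Vo} A. Volberg, {\em Calder\'on--Zygmund capacities and operators on nonhomogeneous spaces}, CBMS Regional Conference Series in Mathematics 100, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
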